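# A short local-ratio proof for Adaptive Dual Greedy and stochastic threshold evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deshpande, Hellerstein and Kletenik proved an approximation bound for their Adaptive Dual Greedy algorithm for Stochastic Submodular Set Cover. From it they derived a 3-approximation for evaluating linear threshold functions. Their proof constructs and verifies a dual solution to an exponentially large linear program. We derive both theorems, at full strength, from one short lemma that uses no linear program and no induction. The proof of the factor 3 does not use submodularity either. The same lemma also improves the factor 3 to $(3+\sqrt5)/2+\varepsilon\approx 2.618+\varepsilon$.

## 1. Problems and results

Each item $j\in N=\{1,\dots,n\}$ has a cost $c_j\ge0$ and a random state $x_j$. The states are independent, take finitely many values, and have known distributions. We discard values of probability zero. Testing item $j$ costs $c_j$ and reveals $x_j$.

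A problem specifies which partial assignments of states are *finished*. A *strategy* is a decision tree that tests each item at most once on any path. It is *feasible* if it stops only at finished assignments.

We denote a strategy by the random set $S=S(x)$ of items that it tests. For a vector $w$, write $w(S)=\sum_{j\in S}w_j$. Let OPT be the minimum of $\mathbb E\,c(S)$ over feasible strategies. We identify each node of a decision tree with the partial assignment $b$ observed on the way to it.

### Stochastic Submodular Set Cover

We are given a real-valued utility $g$ on partial assignments. For every $x$, the set function $F\mapsto g(x_F)$ is monotone and submodular, with value $0$ at $\emptyset$ and value $Q$ at $N$. An assignment $b$ is finished when $g(b)=Q$. Put

$$\Delta^b_j=g\big(b\cup\{j\mapsto x_j\}\big)-g(b)$$

if $j$ is untested in $b$, and $\Delta^b_j=0$ otherwise. The algorithm Adaptive Dual Greedy (ADG) is recalled in Sections 2 and 3.

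**Theorem 1** ([DHK, Theorem 4]). *Let $C$ be the set tested by ADG. Then $\mathbb E\,c(C)\le\alpha\cdot\mathrm{OPT}$, where*

$$\alpha=\max\frac{\Delta^b(C)}{Q-g(b)},$$

*and the maximum is over all inputs $x$ and all unfinished $b$ that ADG visits on $x$.*

### Linear threshold evaluation

Here $x_j\in\{0,1\}$ and $p_j=\Pr[x_j=1]\in(0,1)$. Given integers $a_1,\dots,a_n,\theta$, let $f(x)=1$ if $\sum_j a_jx_j\ge\theta$, and $f(x)=0$ otherwise. An assignment is finished when it determines $f(x)$.

**Theorem 2** ([DHK, Theorem 5]). *Linear threshold evaluation has a polynomial-time 3-approximation algorithm.*

### Previous work

Theorems 1 and 2 are the main results of Deshpande, Hellerstein and Kletenik [DHK]. ADG extends Fujito's Dual Greedy algorithm for deterministic submodular cover [F].

To my knowledge, the LP argument of [DHK] is the only published proof of Theorem 1, and 3 is the best published factor for linear threshold evaluation. Later papers invoke these bounds [GGHK, HLS, HPS]. Hellerstein, Kletenik and Parthasarathy [HKP] give an LP-free analysis of a different algorithm, Adaptive Greedy, whose logarithmic bound is incomparable to Theorem 1. Non-adaptive algorithms with larger constant factors are known for stochastic covering knapsack [JLLS] and for threshold evaluation [GGN].

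### What is new

The main contribution is the proof of Theorems 1 and 2 in Sections 2–4, which relies on no outside result. It applies the local-ratio idea of Bar-Yehuda and Even [BE] at each node of the algorithm's decision tree. Section 5 compares it with the original proof. Section 6 uses the same lemma to prove a stronger result, which appears to be new.

**Theorem 3.** *For every $\varepsilon>0$, linear threshold evaluation has a deterministic $\big(\frac{3+\sqrt5}{2}+\varepsilon\big)$-approximation algorithm that runs in time polynomial in the input size and $1/\varepsilon$.*

## 2. The algorithm and the lemma

Suppose that for each unfinished $b$ we have chosen *scores* $z^b_j\ge0$. Each $z^b_j$ is a function of $x_j$ alone, and is zero if $j$ is already tested in $b$. Let $w^b_j=\mathbb E\,z^b_j$, and assume that the vector $w^b$ is nonzero.

> **Algorithm.** Start with residual costs $r=c$. While the current assignment $b$ is unfinished:
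>
> 1. Among the items with $w^b_i>0$, choose $i$ minimizing $r_i/w^b_i$. Call the minimum $y_b$.
> 2. Replace $r$ by $r-y_bw^b$, and test $i$.

Ties are broken by any fixed rule, so the number $y_b\ge0$ depends only on the node $b$. Residual costs stay nonnegative, and every tested item has residual cost zero.

Let $C$ be the set that the algorithm tests. The algorithm visits a node $b$ of its tree exactly when $x$ agrees with $b$. We write $\Pr[b]$ for the probability of this event and $\mathbb E[\,\cdot\mid b]$ for expectation conditioned on it.

**Lemma.** *Let $T$ be a strategy and $\rho\ge0$. If*

$$\mathbb E[z^b(C)\mid b]\le\rho\,\mathbb E[z^b(T)\mid b]$$

*at every internal node $b$ of the algorithm's tree, then $\mathbb E\,c(C)\le\rho\,\mathbb E\,c(T)$.*

**Proof.** At the end of each run we have $c=r+\sum_{b\text{ visited}}y_bw^b$, where $r\ge0$ and $r(C)=0$. So for every strategy $S$ and every input,

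$$c(S)\ \ge \sum_{b\text{ visited}}y_b\,w^b(S),\qquad\text{with equality for }S=C.\tag{1}$$

A strategy decides whether to test $j$ without seeing $x_j$, so the event $j\in S$ depends only on the other coordinates. Conditioned on $b$, a state $x_j$ not fixed by $b$ keeps its distribution and is independent of the other coordinates. Hence

$$\mathbb E[z^b(S)\mid b]=\sum_j w^b_j\Pr[j\in S\mid b]=\mathbb E[w^b(S)\mid b].$$

Taking expectations in (1) therefore gives

$$\mathbb E\,c(S)\ \ge\ \sum_b \Pr[b]\,y_b\,\mathbb E[z^b(S)\mid b],\qquad\text{with equality for }S=C.$$

Compare the sums for $S=C$ and $S=T$ term by term. ∎

## 3. Proof of Theorem 1

Take $z^b=\Delta^b$. The algorithm then tests an item minimizing

$$\frac{c_j-\sum_{b'\text{ visited earlier}}y_{b'}\,\mathbb E\,\Delta^{b'}_j}{\mathbb E\,\Delta^b_j},$$

which is the rule defining ADG.¹

Let $T$ be feasible. Let $b$ be unfinished, with set of tested items $F$, and let $x$ agree with $b$. Submodularity and monotonicity give

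$$\Delta^b(T)\ \ge\ g(x_{F\cup T})-g(b)\ =\ Q-g(b)\ >\ 0.\tag{2}$$

Taking $T=N$ shows that $w^b\ne0$, so the algorithm is well defined. At every internal node $b$ visited on $x$, the definition of $\alpha$ and (2) give

$$\Delta^b(C)\le\alpha\,\big(Q-g(b)\big)\le\alpha\,\Delta^b(T).$$

Apply the Lemma with $T$ optimal. ∎

¹ *Items with denominator zero are skipped. The arXiv version of [DHK] says that the ratio then "evaluates to 0". This must be read as $+\infty$, since otherwise ADG would pay for useless items of arbitrary cost.*

## 4. Proof of Theorem 2

Replacing $x_j$ by $1-x_j$ where necessary, and adjusting $\theta$, we may assume that all $a_j\ge0$. For an assignment $b$ with set of untested items $U$, put

$$A=\theta-\sum_{j\notin U}a_jb_j,\qquad B=a(U)-A+1 .$$

To establish $f=1$ we must find further ones of total weight at least $A$. To establish $f=0$ we must find further zeros of total weight at least $B$. If $b$ is unfinished, then $A,B\ge1$, and we define

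$$u_j=\min\Big\{1,\frac{a_jx_j}{A}\Big\},\qquad v_j=\min\Big\{1,\frac{a_j(1-x_j)}{B}\Big\}\qquad(j\in U),$$

with $u_j=v_j=0$ for $j\notin U$. Truncating nonnegative terms at 1 does not affect whether their sum reaches 1. So for $x$ agreeing with $b$,

$$b\text{ and }x_S\text{ together force }\begin{cases}f=1&\text{iff }u(S)\ge1,\\ f=0&\text{iff }v(S)\ge1.\end{cases}\tag{3}$$

Take $z^b=u+v$. By (3), every feasible $T$ has $z^b(T)\ge1$. In particular, $w^b\neq0$.

Just before the algorithm's last test, $f$ is undetermined. By (3), the $u$-sum and the $v$-sum of the items tested so far are then both below 1. The last test adds at most 1 to one sum and nothing to the other. Hence

$$z^b(C)<3\le 3\,z^b(T),$$

and the Lemma gives the factor 3.

Each step takes $O(n)$ arithmetic operations. For rational data the numbers have polynomial length: if $w^b$ is rescaled to an integer vector, a step multiplies the common denominator of $r$ by $w^b_i$. ∎

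This is the same algorithm as in [DHK]. Their utility has marginals $\Delta^b=AB\,(u+v)$, and rescaling the scores at a node changes neither the test chosen nor the residual costs.

## 5. Comparison with the original proof

The proof in [DHK] has five stages.

1. It builds an LP from Wolsey's integer program, with a constraint for every pair of an input and a set of items, and shows that this LP bounds OPT (their Lemma 3).
2. It rescales and dualizes the LP, and assembles a dual solution from the runs of ADG on all inputs.
3. It proves this solution feasible, and tight on tested items, by an induction that compares the runs on inputs differing in one bit (their Lemma 4).
4. It regroups the expected cost over such pairs of inputs (their Lemma 5) and applies weak duality.
5. For thresholds, it builds a single submodular utility by the product construction of Guillory and Bilmes [GB] (their Lemma 1), and then bounds $\alpha$.

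Stages 1–4 are replaced by the Lemma and inequality (2). The saving comes from the choice of conditioning. A dual constraint in [DHK] fixes all coordinates except $x_j$ and sums over two entire runs, so one must track how the dual variables change when $x_j$ is flipped. We instead split the cost on a single run, in (1), and condition on one node at a time. The multiplier $y_b$ is then a constant, and there is nothing to track.

The construction in stage 5 also disappears, because the Lemma requires no relation between the scores at different nodes.

Three elementary ingredients are shared with the original proof:

- Inequality (2) is the easy direction of Wolsey's formulation [W].
- The fact that the event $j\in S$ does not depend on $x_j$ is the "Neighbor Property" of [DHK]. We use it as in the proof of Wald's identity.
- The count $1+1+1$ in Section 4 is a normalized form of the count in [DHK].

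For deterministic problems, the correspondence between primal-dual and local-ratio proofs is well known [BR].

## 6. Below 3: proof of Theorem 3

We now use the freedom to choose the scores separately at each node. Keep the notation of Section 4, and fix an unfinished $b$ and a feasible $T$. Assume $A\le B$, and let $q=\Pr[f=1\mid b]$. If $A>B$, exchange the roles of zeros and ones, and hence of $A$ and $B$, of $u$ and $v$, and of the two values of $f$.

We consider two choices of scores at $b$. The bounds below hold whatever scores are used at other nodes, since they use only that the algorithm stops as soon as $f$ is determined.

**The scores $u$ give ratio $1+1/q$.** If $f(x)=1$, then (3) gives $u(T)\ge1$, and the last-test argument gives $u(C)<2$. If $f(x)=0$, then (3) gives $u(C)<1$. Hence

$$\mathbb E[u(C)\mid b]\le 1+q,\qquad \mathbb E[u(T)\mid b]\ge q .$$

Since $b$ is unfinished, $q>0$. So these scores have a nonzero mean vector.

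**The scores $u+v$ give ratio $2+q$.** Section 4 shows that $(u+v)(T)\ge1$ and $(u+v)(C)<3$ always. If $f(x)=0$, then $s=\sum_{j\in U}a_jx_j$ is less than $A$. Using $a(U)<A+B$ and $A\le B$, we get

$$(u+v)(C)\ \le\ \frac sA+\frac{A+B-s}{B}\ \le\ \frac sA+\frac{A-s}{A}+1\ =\ 2 .$$

Hence $\mathbb E[(u+v)(C)\mid b]\le 3q+2(1-q)=2+q$.

**Choosing between them.** Let $\tau=(\sqrt5-1)/2$, so that

$$1+1/\tau=2+\tau=\frac{3+\sqrt5}{2}.$$

Compute an estimate $\hat q$ with $\hat q\le q\le\hat q+\varepsilon$. If $\hat q\ge\tau$, use the scores $u$, whose ratio is then at most $1+1/\tau$. Otherwise use $u+v$, whose ratio is then at most $2+\tau+\varepsilon$. The Lemma gives the claimed factor.

**Computing $\hat q$.** We use a rounded dynamic program, in the spirit of approximate knapsack counting [GKMSVV]. Let $K=\lceil 2n/\varepsilon\rceil$, and start with the distribution function $G$ of the constant 0. For each $j\in U$, replace $G(t)$ by

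$$(1-p_j)\,G(t)+p_j\,G(t-a_j),$$

rounded down to a multiple of $1/K$.

After each step, $G$ is a distribution function with at most $K$ jumps, all at integers in $[0,a(U)]$. So each step takes polynomial time. Averaging does not increase the maximum error, and each rounding adds at most $1/K$. The final $G$ is therefore within $\varepsilon/2$ of the distribution function of $\sum_{j\in U}a_jx_j$ at every point. Its value at $A-1$ gives $q$ to within $\varepsilon/2$, and subtracting $\varepsilon/2$ from that estimate gives $\hat q$. ∎

**Remark.** The change of scores is needed, because 3 is tight for the original algorithm. Consider

$$(m-1)x_1+m^2x_2+mx_3\ge m,\qquad p=\big(1-\tfrac1m,\ \tfrac1m,\ 1-\tfrac1m\big).$$

Let $c$ be the mean of $u+v$ at the root, so that $c\to(1,1,1)$ as $m\to\infty$. All ratios tie at the root, and all residual costs vanish in the first step. With ties broken by index, the algorithm of Section 4 tests all three items on $x=(1,0,1)$, an input whose probability tends to 1. Testing $x_3$ first has expected cost $1+o(1)$.

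## References

[BE] R. Bar-Yehuda and S. Even. A local-ratio theorem for approximating the weighted vertex cover problem. *Annals of Discrete Mathematics* 25:27–46, 1985.

[BR] R. Bar-Yehuda and D. Rawitz. On the equivalence between the primal-dual schema and the local ratio technique. *SIAM J. Discrete Math.* 19(3), 2005.

[DHK] A. Deshpande, L. Hellerstein and D. Kletenik. Approximation algorithms for stochastic Boolean function evaluation and stochastic submodular set cover. arXiv:1303.0726; SODA 2014. Journal version: *ACM Trans. Algorithms* 12(3), 2016. Our numbering follows the arXiv version.

[F] T. Fujito. Approximation algorithms for submodular set cover with applications. *IEICE Trans. Inf. Syst.* E83-D, 2000.

[GB] A. Guillory and J. Bilmes. Simultaneous learning and covering with adversarial noise. ICML 2011.

[GGHK] D. Gkenosis, N. Grammel, L. Hellerstein and D. Kletenik. The stochastic score classification problem. ESA 2018; arXiv:1806.10660.

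[GGN] R. Ghuge, A. Gupta and V. Nagarajan. Non-adaptive stochastic score classification and explainable halfspace evaluation. arXiv:2111.05687.

[GKMSVV] P. Gopalan, A. Klivans, R. Meka, D. Štefankovič, S. Vempala and E. Vigoda. An FPTAS for #Knapsack and related counting problems. FOCS 2011.

[HKP] L. Hellerstein, D. Kletenik and S. Parthasarathy. A tight bound for stochastic submodular cover. *J. Artif. Intell. Res.* 71:347–370, 2021.

[HLS] L. Hellerstein, N. Liu and K. Schewior. Quickly determining who won an election. ITCS 2024; arXiv:2401.10476.

[HPS] L. Hellerstein, B. M. Plank and K. Schewior. Approximating matroid basis testing for partition matroids using budget-in-expectation. arXiv:2601.06723, 2026.

[JLLS] H. Jiang, J. Li, D. Liu and S. Singla. Algorithms and adaptivity gaps for stochastic $k$-TSP. ITCS 2020.

[W] L. A. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. *Combinatorica* 2:385–393, 1982.
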